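# Guess & Check Secret Sharing: Perfect Anonymity at the Exact Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study secret sharing in which the shares of every unauthorized set are independent and uniform, while every authorized set recovers the secret without knowing who holds which share. Bishop, Green, Ishai, Jain and Lou asked whether both properties can hold perfectly. The best known perfect schemes hide the secret from $t-1$ parties but need $2t-1$ shares to recover it. We answer the question positively for every threshold $t$ and for every monotone access structure. Our threshold scheme runs in polynomial time and shares a $\lambda$-bit secret among $n$ parties with shares of $\lambda+O(t^2\log n)$ bits. Its decoder resembles the Guess & Check decoder from deletion coding, with the dealer's randomness chosen so that a wrong guess never passes the check. We also show how to reconstruct Shamir's scheme in polynomial time from $2t-1$ unlabeled shares.

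## I. Introduction

Shamir's scheme [2] gives party $i$ the value $f(\alpha_i)$ of a random polynomial of degree less than $t$. Any $t-1$ shares are independent and uniform, and any $t$ shares determine $f$, provided that their owners are known. Without the owners the secret is lost. For example, take $t=2$ and the points $1,2$. The values $3,5$ may come from $2X+1$ or from $7-2X$. Attaching the points to the shares removes the ambiguity, but it also identifies the parties.

*Fully anonymous* secret sharing asks for both uniform shares and reconstruction without identities. It was motivated by location trackers that broadcast shares [3]. A few broadcasts should be unlinkable, while a person who is being followed should collect enough of them to detect the tracker.

### A. Related work

Reconstruction without identities was studied in [7], [8], with no requirement that shares be independent and uniform. Eldridge *et al.* [3] give each party a pair $(\gamma,f(\gamma))$ with a random $\gamma$. Since two values of $\gamma$ may coincide, neither uniformity nor correctness is perfect. General access structures were treated in [9] and by Bishop *et al.* [4], who gave constructions with relaxed guarantees and proved exponential lower bounds on the share size. They asked whether fully anonymous schemes with perfect reconstruction exist, for thresholds and for general access structures.

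The closest result is due to Con [5], building on Reed–Solomon codes for deletions [10]. He showed that, for suitable evaluation points, any $2t-1$ unlabeled Shamir shares determine the secret. His shares have $O(t\log n)$ bits and reconstruction is by exhaustive search. He left open both the exact threshold case and efficient reconstruction. Zhang *et al.* [6] reduced the shares to $O(\log n)$ bits for $t=\Theta(n)$, at the price of needing $2t-1+\epsilon n$ shares. They also gave a fast decoder for $t=2$.

Our decoder resembles that of the Guess & Check (GC) codes of Kas Hanna and El Rouayheb [1]. Their decoder has also lost the positions of its symbols. It runs through a list of hypotheses, turns each into an erasure problem, and tests it against the parities of an MDS code. The true hypothesis always passes, and a false one passes with small probability.

### B. Contributions

We give a similar test for unlabeled shares and make its error probability zero. This gives the following results.

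(i) A perfect fully anonymous scheme for every exact threshold, with polynomial time algorithms.

(ii) Shares whose length exceeds that of the secret by an additive term only.

(iii) A perfect fully anonymous scheme for every monotone access structure. Together with (i), this settles the question of [4].

(iv) Evaluation points for which Shamir's scheme is reconstructed in polynomial time from $2t-1$ unlabeled shares, as asked in [5].

We borrow several ideas. Reading information from the linear dependencies or the span of received vectors appears in [11], [12]. Our sampler uses the parity of the length of a random chain, as in Hall's formula for the Möbius function [13] and von Neumann's sampling method [14]. Further tools are credited where they are used.

### C. Organization

Section II fixes notation and Section III states the main result. Section IV gives examples. The scheme is described in Section V and analyzed in Section VI. Sections VII, VIII and IX treat long secrets, general access structures and Shamir's scheme. Section X lists open problems.

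## II. Notation

The parties are $[n]=\{1,\dots,n\}$. An access structure is a nonempty family of nonempty subsets of $[n]$ that is closed under supersets. Its members are *authorized* and all other sets are *unauthorized*. For threshold $t$, the authorized sets are those of size at least $t$.

**Definition 1** ([4], [5]). A randomized map from a secret $s$ to shares $(w_1,\dots,w_n)\in\Omega^n$ is a *perfect fully anonymous scheme* if it has two properties.

1. *Uniformity.* For every $s$ and every unauthorized $U$, the tuple $(w_i)_{i\in U}$ is exactly uniform on $\Omega^U$.
2. *Anonymous reconstruction.* There is a function that, for every $s$ and every authorized $A$, maps the multiset $\{w_i:i\in A\}$ to $s$ with probability 1.

Unless stated otherwise, $q$ is the least power of two with $q\ge\max(n,4)$, $\mathbb F=GF(q)$, and $\alpha_1,\dots,\alpha_n\in\mathbb F$ are distinct. Vectors are rows. The *kernel* of a matrix $V$ is $\{\mathbf c:\mathbf cV=0\}$. The *echelon basis* of a subspace is its basis in reduced row echelon form. Logarithms are to base 2.

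The dealer may draw uniform integers from any given range. If only fair coins are available, its running time is polynomial in expectation.

## III. Main Result

**Theorem 1.** For all $2\le t\le n$ there is an explicit perfect fully anonymous scheme with threshold $t$ and secrets in $\mathbb F$. It has the following properties.

1. Share size: $6t-4$ elements of $\mathbb F$, that is, $O(t\log n)$ bits.
2. Sharing takes time polynomial in $n$.
3. Reconstruction is deterministic and takes $O(nt^3)$ field operations.

The scheme is nonlinear, and this is necessary when $3\le t<n$. To see why, take a linear scheme, a set $U$ of $t-1$ parties, and two parties $i,j\notin U$. By uniformity, some sharing $d$ of a nonzero secret vanishes on $U$, and some sharing $w$ has $w_i=w_j+d_j$. Then $w$ on $U\cup\{i\}$ and $w+d$ on $U\cup\{j\}$ give the same multiset but have different secrets.

## IV. Examples

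Party $i$ receives $(\mathbf u_i+s\mathbf v_i,\ \mathbf v_i)$. The vectors $\mathbf u_i$ form an MDS codeword of dimension $t-1$, so any one of them is a linear combination of any $t-1$ others. The vectors $\mathbf v_i$ are masks. The decoder guesses $s$, removes the masks, and checks whether each vector, if erased, would lie in the span of the rest. This check does not use the identities. In the examples $t=3$, and the vectors are shortened for readability.

**Example 1 (Successful reconstruction).** Work over $GF(5)$ with $s=2$. Suppose that the dealer draws $\mathbf u_i=(1,i,0)$ and $\mathbf v_i=(0,0,i^2)$. Parties $3,1,4$ hand in
$$((1,3,3),(0,0,4)),\qquad ((1,1,2),(0,0,1)),\qquad ((1,4,2),(0,0,1)).$$
The guess $s'=2$ yields $(1,3,0),(1,1,0),(1,4,0)$. Each lies in the span of the other two, so the guess passes. Any other guess yields the three vectors $(1,i,(2-s')i^2)$. They are independent, so the guess fails.

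**Example 2 (Failure with independent masks).** Suppose instead that the dealer happens to draw $\mathbf v_i=(0,0,i)$. The masks then satisfy the same parity as the $\mathbf u_i$, and every guess passes. We cannot simply insist that any three masks be linearly independent, since uniformity requires $\mathbf v_1=\mathbf v_2$ to occur with positive probability.

The remedy is to allow linear relations among the masks, as long as they involve at most $t-1$ parties in total.

**Example 3 (Confining the relations).** Consider three masks in $GF(2)^3$, and put $x=1/8$. Choose their space of linear relations as follows.

| Space of relations | Number of spaces | Probability of each |
|---|---|---|
| coordinate plane | 3 | $x^2$ |
| line spanned by a vector of weight 2 | 3 | $x-x^2$ |
| line spanned by a vector of weight 1 | 3 | $x-2x^2$ |
| $\{0\}$ | 1 | $1-6x+6x^2$ |

Then choose uniformly among the triples having exactly these relations. Every $d$-dimensional space of relations on two masks holds with probability $x^d$, as it would for independent masks. Yet some mask always takes part in no relation.

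## V. General Sharing and Reconstruction

Put $m=2t-1$. The masks are derived from the following distribution.

**Claim 1.** One can sample in polynomial time a matrix $V\in\mathbb F^{n\times m}$ such that:

(a) any $t-1$ rows are independent and uniform;

(b) with probability 1, every set of $t$ rows contains a row outside the span of the other $t-1$.

### A. Sharing steps

1) *MDS encoding.* Draw $\mathbf r_0,\dots,\mathbf r_{t-2}$ independently and uniformly from $\mathbb F^{3t-2}$. Set $\mathbf u_i=\sum_{j=0}^{t-2}\alpha_i^j\mathbf r_j$.

2) *Projection.* Compute a surjective linear map $\psi:\mathbb F^{3t-2}\to\mathbb F^m$ that vanishes on every $\mathbf r_j$. It exists because $3t-2-(t-1)=m$.

3) *Masks.* Independently draw $V$ from Claim 1, with rows $V_i$. For each $i$, independently draw $\mathbf v_i$ uniformly from $\psi^{-1}(V_i)$.

4) *Output.* Give party $i$ the pair $(\mathbf u_i+s\mathbf v_i,\ \mathbf v_i)$.

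### B. Reconstruction steps

1) Keep any $t$ of the received shares, and call them $(\mathbf a_j,\mathbf b_j)$.

2) *Guessing.* For each $s'\in\mathbb F$, form the $t$ vectors $\mathbf a_j-s'\mathbf b_j$.

3) *Checking.* The guess $s'$ *passes* if each of these vectors lies in the span of the other $t-1$. Output the guess that passes.

## VI. Proof of Theorem 1

We first derive the theorem from Claim 1 and then prove the claim.

### A. Share size and complexity

A share consists of two vectors of length $3t-2$. Sharing needs only linear algebra and Claim 1. A guess passes exactly when every one of the $t$ vectors appears in some linear relation among them. One Gaussian elimination decides this in $O(t^3)$ operations, and there are $q=O(n)$ guesses.

### B. Uniformity

Let $|U|=t-1$. The vectors $(\mathbf u_i)_{i\in U}$ are the image of $(\mathbf r_j)$ under an invertible Vandermonde matrix, so they are uniform.

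Condition on all the $\mathbf r_j$, which fixes $\psi$. By Claim 1(a), $(V_i)_{i\in U}$ is uniform. The fibers of $\psi$ have equal size, so $(\mathbf v_i)_{i\in U}$ is uniform too. Hence $(\mathbf u_i,\mathbf v_i)_{i\in U}$ is uniform. For each $s$, step 4 applies a bijection to each pair.

### C. Anonymous reconstruction

The guess $s'$ produces, in some order, the vectors $\mathbf u_i+(s-s')\mathbf v_i$ of $t$ distinct parties.

If $s'=s$, these are $t$ values of a vector polynomial of degree at most $t-2$. By interpolation, each is a linear combination of the others. The guess passes.

If $s'\ne s$, then $\psi$ maps these vectors to $(s-s')V_i$. By Claim 1(b), one image lies outside the span of the other images. The same then holds before $\psi$ is applied. The guess fails.

### D. Proof of Claim 1

As in Example 3, we sample the relations first. We state this step in the generality needed in Section VIII.

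Let $\mathbb F$ be any finite field, of size $q$, and fix an access structure. Suppose that each coordinate of $\mathbb F^N$ has an *owner* in $[n]$, and that the coordinates are partitioned into *blocks*. A vector is *local* if it is supported in one block. A subspace is *admissible* if it is spanned by local vectors and the owners of the coordinates in its support form an unauthorized set. Let $\mathcal V$ be a set of local vectors that contains every local vector of every admissible subspace.

**Claim 2.** If $q^m\ge2|\mathcal V|$, there is a random admissible subspace $\mathcal K$ such that
$$\Pr(\mathcal K\supseteq W)=q^{-m\dim W}\quad\text{for every admissible }W.\tag{1}$$
It can be sampled in time polynomial in $N$, $m$ and $\log q$, given $|\mathcal V|$, a uniform sampler for $\mathcal V$, and a test for authorized sets.

We prove Claim 2 in the next subsection. Here we apply it with $N=n$, a single block, and coordinate $i$ owned by party $i$. Let $\mathcal V$ be the set of vectors of weight at most $t-1$. Then $|\mathcal V|\le(nq)^{t-1}\le q^{2t-2}$, so $m=2t-1$ suffices.

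Let $H$ be the $n\times m$ matrix with rows $(1,\alpha_i,\dots,\alpha_i^{m-1})$. Any set of at most $m$ of its rows is linearly independent. Draw $\mathcal K$ and compute an $m\times m$ matrix $P$ whose kernel is $\mathcal KH$. Independently draw a uniform invertible $m\times m$ matrix $G$, and set
$$V=HPG.$$

Let $\mathbf c$ have weight at most $t$. Then $\mathbf cV=0$ exactly when $(\mathbf c-\mathbf c')H=0$ for some $\mathbf c'\in\mathcal K$. The vector $\mathbf c-\mathbf c'$ has weight at most $2t-1$, so this forces $\mathbf c=\mathbf c'$. Therefore,
$$\mathbf cV=0\iff\mathbf c\in\mathcal K\qquad\text{for all }\mathbf c\text{ of weight at most }t.\tag{2}$$

*Property (b).* Any set of $t$ parties contains a party outside the support of $\mathcal K$. By (2), its row appears in no relation among these $t$ rows.

*Property (a).* Let $|U|=t-1$, and let $V_U$ consist of the rows in $U$. By (2), the kernel of $V_U$ is $\mathcal K\cap\mathbb F^U$. Every subspace $W\subseteq\mathbb F^U$ is admissible. By (1), this kernel contains $W$ with probability $q^{-m\dim W}$, which is also the probability for a uniform matrix.

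These probabilities determine the distribution of the kernel, by downward induction on the dimension. So the kernel of $V_U$ is distributed as that of a uniform matrix. Moreover, the distribution of $V_U$ is invariant under right multiplication by invertible matrices. This action is transitive on the matrices with a given kernel. Hence $V_U$ is uniform. ∎

### E. Proof of Claim 2

Put $x=q^{-m}$. Let $W\subsetneq D$ be admissible, and let $j=\dim D-\dim W$. Every pivot column of $W$ is a pivot column of $D$. Define the *list of $D$ over $W$* to be the $j$ rows of the echelon basis of $D$ whose pivots are not pivots of $W$, in their natural order.

Together with $W$, these rows span $D$. They are local, because $D$ is the direct sum of its parts in the blocks. So they belong to $\mathcal V$.

Define a random walk on the admissible subspaces. A step from $W$ is as follows.

1. Choose $j\in[N]$ with probability $(|\mathcal V|x)^j$. These probabilities sum to less than 1. With the remaining probability, stop.
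2. Draw a list of $j$ independent uniform elements of $\mathcal V$. Let $D$ be the span of $W$ and this list.
3. If $D$ is admissible, $D\ne W$, and the drawn list is the list of $D$ over $W$, move to $D$. Otherwise stop.

The walk moves from $W$ to each admissible $D\supsetneq W$ with probability exactly $x^{\dim D-\dim W}$. It makes at most $N$ moves.

Let $e(W)$ be the probability that the walk started at $W$ makes an even number of moves. The number of moves is odd exactly when there is a first move followed by an even number of moves. Therefore,
$$e(W)+\sum_{D\supsetneq W}x^{\dim D-\dim W}e(D)=1,\tag{3}$$
where the sum is over admissible $D$.

Run the walk from $\{0\}$. If the number of moves is even, set $\mathcal K=\{0\}$. If it is odd, let $\mathcal K$ be the subspace reached by the *first* move. Then
$$\Pr(\mathcal K=D)=x^{\dim D}e(D)$$
for every admissible $D$, including $D=\{0\}$. Multiplying (3) by $x^{\dim W}$ gives (1). This proves Claim 2 and completes the proof of Theorem 1. ∎

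## VII. Trade-offs

A long secret need not be shared one symbol at a time. It is enough to use Theorem 1 for a short piece of advice.

**Theorem 2.** For all $2\le t\le n$ and every $\lambda$, there are perfect fully anonymous schemes with threshold $t$ for $\lambda$-bit secrets with either of the following properties.

A. Shares have $\lambda+O(t^2\log n)$ bits, and the scheme is explicit and runs in polynomial time.

B. Shares have $\lambda+O(t\log n)$ bits.

*Proof.* Write the secret as $\mathbf s\in\mathbb F^d$, where $d=\lceil\lambda/\log q\rceil$. Draw independent uniform $\mathbf r_0,\dots,\mathbf r_{t-2}\in\mathbb F^d$ and give party $i$ the vector
$$\mathbf y_i=\alpha_i^{t-1}\mathbf s+\sum_{j=0}^{t-2}\alpha_i^j\mathbf r_j.\tag{4}$$
Any $t-1$ of these vectors are uniform. Any $t$ of them span the same space $Y=\operatorname{span}(\mathbf r_0,\dots,\mathbf r_{t-2},\mathbf s)$. Let $\mathbf e\in\mathbb F^t$ be the coordinates of $\mathbf s$ in the echelon basis of $Y$, padded with zeros. Then $Y$ and $\mathbf e$ determine $\mathbf s$.

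*Part A.* Share each entry of $\mathbf e$ by Theorem 1, with fresh randomness. Conditioned on all the $\mathbf y_i$, the added shares of any $t-1$ parties are uniform. So the combined shares are uniform. Each has $d+t(6t-4)$ symbols.

*Part B.* We use a random subspace-evasive map, as in [15]. There is a map $\phi:\mathbb F^t\to\mathbb F^{3t}$ such that every subspace of dimension at most $t$ contains $\phi(\mathbf e')$ for at most $3t$ values of $\mathbf e'$. Indeed, by the union bound, a uniform map fails with probability at most
$$q^{3t^2}\cdot q^{t(3t+1)}\cdot q^{-2t(3t+1)}=q^{-t}.$$

Distribute $\phi(\mathbf e)$ by a fresh copy of (4), with span $Y'$. The decoder guesses $\mathbf e'$ and checks whether $\phi(\mathbf e')\in Y'$. At most $3t\le q^2$ guesses pass, and $\mathbf e$ is among them. The dealer shares the lexicographic index of $\mathbf e$ in this list by two uses of Theorem 1. Uniformity follows by conditioning as before. Each share has fewer than $d+15t$ symbols. ∎

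In both parts the ratio of share length to secret length tends to 1 as $\lambda$ grows, which is optimal. Part B matches the order of the share size in [5], for secrets of the same length, and needs $t$ shares instead of $2t-1$. It is not explicit and uses exhaustive search.

## VIII. General Access Structures

Call an ordinary secret sharing scheme *uniform* if it satisfies property 1 of Definition 1 and is perfectly correct when the identities are known.

**Theorem 3.** Every access structure has a perfect fully anonymous scheme. More precisely:

1. If there are $\ell$ minimal authorized sets, one bit can be shared with $O(\ell n^2)$ bits per share, in time polynomial in $\ell$ and $n$.
2. Given a uniform linear scheme for one symbol of any field $GF(q)$, with $\sigma$ symbols per share, one bit can be shared with $O(n^2\sigma^2\log q)$ bits per share, in polynomial time.
3. Suppose that one bit can be shared as in Definition 1 with $\beta$ bits per share. Then any uniform scheme with $b$-bit shares can be made perfect and fully anonymous by adding $\beta(n^2+n\lceil\log b\rceil)$ bits to each share.

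*Proof of parts 1 and 2.* The dealer generates $L$ matrices, called blocks. Each has $R$ rows and $m=R+1+\lceil\log L\rceil$ columns. Every party owns $R/n$ rows of each block, and its share is the list of its rows.

The decoder calls a received share *recoverable* if one of its rows lies in the span of the other received rows of the same block. It outputs 1 if all received shares are recoverable, and 0 otherwise.

*Sharing 1 in part 1.* Work over $GF(2)$, with $R=n$ and $L=\ell n$. There is a block for each minimal authorized set $M$ and each party $i$. Its rows are uniform, subject to the rows of $M\cup\{i\}$ summing to zero. The blocks are independent.

An unauthorized set misses a member of each $M$, so its rows are uniform. If $A$ is authorized and $i\in A$, choose a minimal $M\subseteq A$. The block $(M,i)$ makes share $i$ recoverable.

*Sharing 1 in part 2.* Take $R=n(\sigma+1)$ and $L=n$. Each column of block $i$ is generated independently. Draw a uniform symbol $\rho$ and share it by the linear scheme. Then give each party one more symbol: $\rho$ to party $i$, and a fresh uniform symbol to every other party.

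The linear shares of an unauthorized set are uniform for every value of $\rho$, so all its rows are uniform. An authorized set recovers $\rho$ by the same linear combination in every column. If it contains $i$, the extra row of party $i$ makes share $i$ recoverable.

*Sharing 0 in both parts.* Apply Claim 2 with one coordinate for each of the $LR$ rows, and with $\mathcal V$ the set of all local vectors. Here $|\mathcal V|\le Lq^R\le q^m/2$. Given $\mathcal K$, draw each block independently and uniformly among the matrices whose kernel is the part of $\mathcal K$ in that block. Such matrices exist because $m\ge R$.

An authorized set contains a party that owns no coordinate in the support of $\mathcal K$. Its share is not recoverable, so the decoder outputs 0.

Now restrict the blocks to the rows of an unauthorized set. By (1) and downward induction, the tuple of their kernels is distributed as for independent uniform matrices. Their joint distribution is invariant under right multiplication of each block by its own invertible matrix. This action is transitive on the tuples with given kernels, so the rows are uniform.

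*Proof of part 3.* Let $y_1,\dots,y_n$ be the shares of the uniform scheme. Choose $n-1$ bit positions, with repetitions allowed, that separate all the distinct strings among them [16]. This can be done greedily, since each new position can split a class of strings not yet separated. Call the restriction of $y_i$ to these positions its *fingerprint*.

Share the positions and the ordered list of all $n$ fingerprints bit by bit, using the one-bit scheme. Uniformity follows by conditioning on the $y_i$.

An authorized set $A$ recovers the list. It then knows $y_j$ for every party $j$ whose fingerprint matches a received string, because equal fingerprints imply equal strings. These parties include $A$, so ordinary reconstruction applies. ∎

Part 3 shows that, for every access structure, perfect anonymous reconstruction costs nothing in asymptotic rate once the shares are uniform.

## IX. Application to Shamir's Scheme

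Some applications need a linear scheme, and Section III shows that a gap is then unavoidable. In this setting Guess & Check replaces the exhaustive search of [5]. It suffices to guess the owners of five shares, however large $t$ is.

**Theorem 4.** Let $2\le t\le(n+1)/2$. A randomized polynomial time algorithm outputs a field $GF(Q)$ with $\log Q=O(n^8\log n)$, points $\alpha_1,\dots,\alpha_n\in GF(Q)$, and a deterministic polynomial time decoder. With probability at least $1-2^{-n}$, the points are distinct and the decoder recovers every polynomial of degree less than $t$ from the multiset of its values at any $2t-1$ of the points.

*Proof.* See the Appendix.

The secret can be placed at any further point of the field. The failure probability concerns only the one-time choice of the points. The number $2t-1$ is optimal for recovering the polynomial [5].

## X. Conclusion

We showed that exact uniformity of unauthorized shares is compatible with error-free reconstruction from unlabeled shares, for every access structure. For thresholds, the scheme is efficient and its rate tends to 1. The following questions remain open.

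1. Can a one-bit secret be shared at the exact threshold with $O(\log n)$ bits per share? We do not know whether the factor $t$ in Theorem 1 is needed.
2. Can the share size of Theorem 2B be reached in polynomial time?
3. Does Theorem 4 hold for unlabeled shares over fields as small as those of [5]?

## Appendix: Proof of Theorem 4

Put $M=2t-1\le n$. A matrix of polynomials in $X_1,\dots,X_n$ *keeps its rank* at a point if its rank there equals its rank over the field of rational functions. We use the following fact.

**(R)** If a matrix keeps its rank at a point, every polynomial vector in its row space specializes into the specialized row space.

This holds because appending the vector does not raise the rank, and neither does specialization.

### A. The points

Let $\mathbb E=GF(2^{4n\lceil\log n\rceil})$. Let $\mathbb B$ have degree $2n^3$ over $\mathbb E$, and let $GF(Q)=\mathbb B(\theta)$ have degree $n^4$ over $\mathbb B$. These fields can be built in polynomial time [17].

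Draw $\boldsymbol\beta\in\mathbb E^n$ and $\boldsymbol\gamma\in\mathbb B^n$ independently and uniformly. For $x\in[n]$ put
$$\boldsymbol\xi^x=(\beta_1,\dots,\beta_x,\gamma_{x+1},\dots,\gamma_n).$$
Fix distinct $\tau_1,\dots,\tau_n\in\mathbb E$. Let $a_i\in\mathbb B[z]$ have degree less than $n$ and satisfy $a_i(\tau_x)=\xi^x_i$ for all $x$. Set $\alpha_i=a_i(\theta)$. We require three conditions.

**(G1)** Each $\boldsymbol\xi^x$ has distinct entries, and every nonconstant polynomial of degree less than $t$ takes at least $n-t+2$ values on them.

**(G2)** For all injective $I,J:[M]\to[n]$, the linear system
$$f(X_{I(r)})=g(X_{J(r)}),\qquad r\in[M],\tag{5}$$
in the $2t$ coefficients of $f$ and $g$ keeps its rank at $\boldsymbol\beta$.

**(G3)** Every matrix with at most $n$ columns keeps its rank at $\boldsymbol\gamma$, provided that each row consists of polynomials over $\mathbb E$ of degree less than $t$ in a single variable. The variable may depend on the row.

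Suppose that a polynomial takes at most $n-t+1$ values. Then some forest with $t-1$ edges on $[n]$ joins only points of equal value. Consider the determinant with one row $(X_i^d-X_j^d)_{d=1}^{t-1}$ for each edge $ij$. It is nonzero by induction: for a leaf $i$, the coefficient of $X_i^{t-1}$ is, up to sign, the determinant for the remaining forest. So (G1) holds if these determinants and the differences $X_i-X_j$ are nonzero at every $\boldsymbol\xi^x$.

Thus (G1) and (G2) ask for at most $3n^{2n}$ evaluations of nonzero polynomials of degree at most $n^2$ to be nonzero. Condition (G3) asks the same of at most $n^{n+1}|\mathbb E|^{n^3}$ determinants. By the Schwartz–Zippel lemma, the failure probability is at most
$$\frac{3n^{2n+2}}{|\mathbb E|}+\frac{n^{n+3}|\mathbb E|^{n^3}}{|\mathbb B|}\le2^{-n}.$$
Assume from now on that all three conditions hold. The $a_i$ are then distinct, and so are the $\alpha_i$.

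### B. Uniqueness

We show that two distinct polynomials cannot share a multiset of $M$ values. This is the property studied in [5], and we include a proof for our points.

First consider (5) over the rational functions. Call $r$ a *loop* if $I(r)=J(r)$, and let $h$ be the number of loops.

The other $M-h$ equations are independent. To see this, add equations in fresh variables until there are $M$ of them, none a loop. Consider the determinant with rows
$$(1,X_{I(r)},\dots,X_{I(r)}^{t-1},X_{J(r)},\dots,X_{J(r)}^{t-1}).$$
Choose $r\ne r'$, with $I(r)=J(r')$ if such a pair exists. In either case, the variables $X_{I(r)}$ and $X_{J(r')}$ occur nowhere else. The coefficient of $X_{I(r)}^{t-1}X_{J(r')}^{t-1}$ is, up to sign, a determinant of the same form for $t-1$. For $t=1$ the determinant is 1, so induction shows that it is nonzero.

The solutions of these equations form a space of dimension $h+1$ that contains $f=g=1$. So the differences $f-g$ form a space of dimension at most $h$. Each loop requires $f-g$ to vanish at a variable that occurs in no other equation. This lowers the dimension whenever it is positive. Hence (5) forces $f=g$.

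By (G2), some minor of (5) whose order equals the rank is nonzero at $(a_i(\tau_n))_i=\boldsymbol\beta$. After substituting $X_i=a_i(z)$ it has degree less than $n^4$, so it is nonzero at $\theta$. Thus (5) keeps its rank at $\boldsymbol\alpha$, and by (R) it forces $f=g$ there.

### C. The decoder

**Claim 3.** Let $U\subseteq[n]$ be nonempty, and let $Y\subseteq\mathbb B$ be an $\mathbb E$-subspace of dimension at most $\min(n,2|U|+1)$. There is a set $S\subseteq U$ with $|S|\le4$ and the following property. Every polynomial of degree less than $t$ with coefficients in $Y$ that vanishes at $\gamma_i$ for all $i\in S$ vanishes at $\gamma_i$ for all $i\in U$.

We prove Claim 3 in the next subsection. Let the received values be $y_j=f(\alpha_{i_j})$ for $j\in[M]$. If they are all equal, $f$ is that constant. Otherwise the decoder tries all choices for the guesses below, of which there are polynomially many. We follow the correct choices.

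*1) Lifting.* By linear algebra over $\mathbb B$, compute the space of all $\mathbf w\in\mathbb B[z]^M$ of degree less than $n^3$ with $\mathbf w(\theta)\cdot\mathbf y=0$. Write a basis as the rows of a matrix, and let $\Delta$ be a nonzero minor of largest order.

Cramer's rule gives a polynomial basis of the orthogonal complement over $\mathbb B(z)$. Outside the columns of the minor, this basis is $\Delta$ times an identity matrix. Since $\deg\Delta<n^4$, we have $\Delta(\theta)\ne0$. So at $z=\theta$ it is a basis of the complement of the vectors $\mathbf w(\theta)$, which contains $\mathbf y$. Hence some basis vector $\mathbf u$ does not have all its entries equal. Guess it.

The vectors $\mathbf w$ include the parity check on any $t+1$ received values, whose entries are signed Vandermonde determinants in the $a_{i_j}$. Therefore $u_j=\hat f(a_{i_j})$ for a polynomial $\hat f$ of degree less than $t$ over $\mathbb B(z)$.

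*2) Specializing.* Guess the $t$-th smallest owner $x=i_{j_0}$, together with $j_0$. Guess an index $j_1$ for which $u_{j_1}-u_{j_0}$ has the least order of vanishing at $\tau_x$. Put
$$\bar y_j=\frac{u_j-u_{j_0}}{u_{j_1}-u_{j_0}}\bigg|_{z=\tau_x}.$$
The entries of $\boldsymbol\xi^x$ are distinct. So, by interpolation, the coefficients of $(\hat f-u_{j_0})/(u_{j_1}-u_{j_0})$ have no pole at $\tau_x$. Hence $\bar y_j=\bar f(\xi^x_{i_j})$ for some $\bar f\in\mathbb B[X]$ of degree less than $t$. It takes the values 0 and 1, so it is nonconstant.

*3) Guessing four more owners.* Let $Y$ be the $\mathbb E$-span of the $\bar y_j$. There are $t$ owners $i\le x$, and their points $\xi^x_i$ lie in $\mathbb E$. By interpolation, the coefficients of $\bar f$ lie in $Y$.

Let $U$ be the set of the other $t-1$ owners. Then $\dim Y\le M=2|U|+1$. Guess the set $S$ of Claim 3 and the received values that belong to its members. Solve the $\mathbb E$-linear system for a polynomial of degree less than $t$, with coefficients in $Y$, that takes the guessed values at $\xi_i^x$ for $i\in S\cup\{x\}$. By Claim 3, any solution agrees with $\bar f$ at the $t$ points indexed by $U\cup\{x\}$. So it equals $\bar f$.

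*4) Returning to $f$.* We use weighted interpolation [18], [19]. Let $S_j=\{i:\bar f(\xi^x_i)=\bar y_j\}$, which contains $i_j$. Put $\omega=\sum_j1/|S_j|$.

Give each $i\in[n]$ the weight $1-1/p$, where $p$ is the size of its fiber under $i\mapsto\bar f(\xi_i^x)$. The total weight is $n$ minus the number of fibers, which is at most $t-2$ by (G1). Hence $\omega\ge M-(t-2)>t$.

Let $N=5n^2$. Find a nonzero polynomial $P(X,Z)$ of $(1,t-1)$-weighted degree less than $N\omega$ that has multiplicity at least $\lceil N/|S_j|\rceil$ at $(\alpha_i,y_j)$, for all $j$ and all $i\in S_j$. There are at most $(N+2n)^2\omega/2$ linear conditions and at least $(N\omega)^2/(2t-2)$ coefficients. Such a $P$ exists because
$$(1+2n/N)^2<1+1/n<\omega/(t-1).$$

The polynomial $P(X,f(X))$ has degree less than $N\omega$ and at least $N\omega$ zeros, counted with multiplicity. So it is zero. All roots of $P$ of degree less than $t$ can be found in deterministic polynomial time, by the Roth–Ruckenstein algorithm [20] with Berlekamp's root finding in characteristic 2 [21].

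*5) Checking.* Output a root whose multiset of $n$ values contains the received multiset. By Subsection B, only $f$ passes this check, whatever the guesses were.

### D. Proof of Claim 3

We may assume $Y\ne\{0\}$. Let $\mathbf b=(b_1,\dots,b_r)$ be a basis of $Y$. The polynomials in question are $\mathbf p(X)\cdot\mathbf b$, where $\mathbf p\in\mathbb E[X]^r$ has degree less than $t$. Let $\mathcal P_S$ be the set of such $\mathbf p$ with $\mathbf p(\gamma_i)\cdot\mathbf b=0$ for all $i\in S$. Let $\rho(S)$ be its rank over $\mathbb E(X)$.

If $\rho(S\cup\{i\})=\rho(S)$, then $\mathcal P_{S\cup\{i\}}=\mathcal P_S$. Indeed, each $\mathbf p\in\mathcal P_S$ then lies in the $\mathbb E(X)$-span of $\mathcal P_{S\cup\{i\}}$, and (G3) and (R) give $\mathbf p(\gamma_i)\cdot\mathbf b=0$.

It is therefore enough to find $i\in U$ with $\rho(\{i\})\le3$. Starting from $S=\{i\}$, we add elements of $U$ as long as they shrink $\mathcal P_S$. This happens at most three times.

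Suppose instead that $\rho(\{i\})\ge4$ for all $i\in U$. Form the matrix with rows $\mathbf p(X_i)$, for $i\in U$ and $\mathbf p\in\mathcal P_{\{i\}}$. Its row space contains no nonzero $\mathbf c\in\mathbb E^r$, since (G3) and (R) would give $\mathbf c\cdot\mathbf b=0$.

Take a polynomial basis $\mathbf w_1,\mathbf w_2,\dots$ of the orthogonal complement of this row space. Put $\mathbf w=\sum_lX_1^{lB}\mathbf w_l$, where $B$ exceeds all their degrees. For $\mathbf c\in\mathbb E^r$, the equation $\mathbf c\cdot\mathbf w=0$ forces $\mathbf c\cdot\mathbf w_l=0$ for every $l$, and hence $\mathbf c=0$. So the entries of $\mathbf w$ span an $r$-dimensional $\mathbb E$-space of polynomials.

Let $D\subset\mathbb Z_{\ge0}^n$ be the set of the $r$ lexicographic leading exponents of this space. Let $D_i$ be its image after deleting coordinate $i$. Polynomials whose leading exponents have distinct images are independent over $\mathbb E(X_i)$. Each $\mathbf p\in\mathcal P_{\{i\}}$ gives a relation over $\mathbb E(X_i)$ among the entries of $\mathbf w$. Hence
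$$|D|-|D_i|\ge\rho(\{i\})\ge4\qquad\text{for all }i\in U.\tag{6}$$

We finish with the compression argument of Frankl [22] and Alon [23]. Fix a coordinate $j$. On each line in direction $j$, replace the points of $D$ by an initial segment of the same size. This preserves $|D|$ and $|D_j|$. It does not increase $|D_i|$ for $i\ne j$: in each $(i,j)$-plane, a union of sets is replaced by a set as large as the largest of them. Each nontrivial compression lowers the total coordinate sum. So we may assume that $D$ is closed downward.

Now $|D|-|D_i|$ counts the points of $D$ whose $i$-th coordinate is positive. Order these points by coordinate sum. A point with $p$ positive coordinates has at least $2^{p-1}-1$ predecessors. So the first four points have at most $1,2,2,3$ positive coordinates, respectively.

Let each nonzero point of $D$ divide one unit equally among its positive coordinates. By (6), every $i\in U$ receives at least $1+\frac12+\frac12+\frac13=\frac73$. Thus $r-1\ge\frac73|U|$, which contradicts $r\le2|U|+1$. ∎

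## References

[1] S. Kas Hanna and S. El Rouayheb, "Guess & Check codes for deletions, insertions, and synchronization," *IEEE Trans. Inf. Theory*, 2019.

[2] A. Shamir, "How to share a secret," *Commun. ACM*, 1979.

[3] H. Eldridge, G. Beck, M. Green, N. Heninger, and A. Jain, "Abuse-resistant location tracking: Balancing privacy and safety in the offline finding ecosystem," *USENIX Security*, 2024.

[4] A. Bishop, M. Green, Y. Ishai, A. Jain, and P. Lou, "Fully anonymous secret sharing," *CRYPTO*, 2025.

[5] R. Con, "Anonymous Shamir's secret-sharing via Reed–Solomon codes against permutations, insertions, and deletions," arXiv:2412.17003.

[6] Y. Zhang, Y. Sun, X. Zhang, and G. Ge, "Random Reed–Solomon codes correcting permutations, insertions, and deletions over polynomial-size alphabets," arXiv:2606.22344.

[7] D. Stinson and S. Vanstone, "A combinatorial approach to threshold schemes," *SIAM J. Discrete Math.*, 1988.

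[8] C. Blundo and D. Stinson, "Anonymous secret sharing schemes," *Discrete Appl. Math.*, 1997.

[9] A. Paskin-Cherniavsky and R. Olimid, "On cryptographic anonymity and unpredictability in secret sharing," *Inf. Process. Lett.*, 2020.

[10] R. Con, A. Shpilka, and I. Tamo, "Reed–Solomon codes against adversarial insertions and deletions," *IEEE Trans. Inf. Theory*, 2023.

[11] J. Metzner and E. Kapturowski, "A general decoding technique applicable to replicated file disagreement location and concatenated code decoding," *IEEE Trans. Inf. Theory*, 1990.

[12] R. Koetter and F. Kschischang, "Coding for errors and erasures in random network coding," *IEEE Trans. Inf. Theory*, 2008.

[13] R. Stanley, *Enumerative Combinatorics*, vol. 1, Sec. 3.8.

[14] J. von Neumann, "Various techniques used in connection with random digits," *NBS Appl. Math. Ser.*, 1951.

[15] V. Guruswami, "Linear-algebraic list decoding of folded Reed–Solomon codes," *CCC*, 2011.

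[16] J. A. Bondy, "Induced subsets," *J. Combin. Theory Ser. B*, 1972.

[17] V. Shoup, "New algorithms for finding irreducible polynomials over finite fields," *Math. Comp.*, 1990.

[18] V. Guruswami and M. Sudan, "Improved decoding of Reed–Solomon and algebraic-geometry codes," *IEEE Trans. Inf. Theory*, 1999.

[19] R. Koetter and A. Vardy, "Algebraic soft-decision decoding of Reed–Solomon codes," *IEEE Trans. Inf. Theory*, 2003.

[20] R. Roth and G. Ruckenstein, "Efficient decoding of Reed–Solomon codes beyond half the minimum distance," *IEEE Trans. Inf. Theory*, 2000.

[21] E. Berlekamp, "Factoring polynomials over large finite fields," *Math. Comp.*, 1970.

[22] P. Frankl, "On the trace of finite sets," *J. Combin. Theory Ser. A*, 1983.

[23] N. Alon, "On the density of sets of vectors," *Discrete Math.*, 1983.
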